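# Finite matrices and the $K$-theory of products of $C^*$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bunke and Engel that topological $K$-theory commutes with arbitrary products of additive $C^*$-categories. We express the equality of two $K$-theory classes by a single norm inequality, which passes to products. Working with finite matrices also gives short proofs of the invariance of $K$-theory under weak Morita equivalences and of the existence of reduced crossed products.

## 1 Introduction

The purpose of this note is to simplify the proof of the product theorem of Bunke and Engel [BE, Thm. 15.7]. It states that the canonical map
$$\mathrm K\Big(\prod_{i\in I}\mathbf C_i\Big)\to\prod_{i\in I}\mathrm K(\mathbf C_i)$$
is an equivalence of spectra for every family $(\mathbf C_i)_{i\in I}$ of additive $C^*$-categories. This is Theorem 4.1 below.

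Analogous theorems for algebraic $K$-theory are due to Carlsson [Car95] and Kasprowski–Winges [KW20]. Products of $C^*$-algebras are studied in [DE02, Sec. 3.2] and [Mar26], and the quasi-stable case is treated in [WY20, Sec. 2.7]. Bunke and Dünzinger [BD26] show that the $KK$- and $E$-theory functors preserve countable products of stable $C^*$-algebras.

The difficulty is injectivity on $K_1$: a family of homotopies need not be equicontinuous, so it need not define a homotopy in the product. In [BE], following an idea from [WY20], the homotopies are modified repeatedly until they are $7\pi$-Lipschitz. That proof also rests on a comparison of two $C^*$-algebras associated to a $C^*$-category, and it treats $K_0$ and $K_1$ separately.

We never lift the homotopies to the product. If $a_0,\dots,a_m$ are closely spaced points on a path of projections or unitaries, then $a_0\oplus\dots\oplus a_{m-1}$ is close to $a_1\oplus\dots\oplus a_m$, however large $m$ is. This estimate passes to the product, where the common summands cancel in the $K$-group. The argument is the same in both degrees.

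The sections are organized as follows.

In Section 2 we describe the $K$-theory of a $C^*$-category by finite matrices of morphisms. The one homotopy needed there is adapted from Joachim [Joa03, Prop. 3.8].

In Section 3 we derive the norm criterion for the equality of classes. Subdividing a path and shifting the summands is an old device. It is familiar from stable approximate unitary equivalence [Dad95], [Lin02] and from the construction of Lipschitz homotopies [OY15]. Our observation is that, together with cancellation, it already proves the product theorem. This is carried out in Section 4.

The last two sections are not needed for the product theorem. They treat the two other theorems that the introduction of [BE] calls main results. Section 5 proves invariance under weak Morita equivalences [BE, Thm. 18.6], together with Morita invariance [BE, Thm. 16.18]. Section 6 constructs the reduced crossed product [BE, Thm. 12.1] without infinite sums of objects, multiplier categories or $W^*$-envelopes.

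No result of [BE] is used in the proofs.

## 2 Matrices over $C^*$-categories

In this section we fix notation and show in Proposition 2.2 that $K$-theory classes, and the relations between them, come from finite matrices.

Our $C^*$-categories are small, complex and possibly non-unital. Functors between them are linear and preserve the involution. A $C^*$-algebra is regarded as a $C^*$-category with one object. Functors are contractive, faithful functors are isometric, and every $C^*$-category has a faithful representation on Hilbert spaces [GLR85], [Mit02].

Let $\mathbf C$ be a $C^*$-category.

**Definition 2.1.** The objects of $\mathbf C_\oplus$ are the finite families $X=(X_j)_{j\in J}$ of objects of $\mathbf C$. A morphism $X\to Y$ is a matrix of morphisms $f_{kj}\colon X_j\to Y_k$. We write $L(X):=\operatorname{End}_{\mathbf C_\oplus}(X)$.

A faithful representation $\sigma$ of $\mathbf C$ gives a faithful representation $X\mapsto\bigoplus_j\sigma(X_j)$ of $\mathbf C_\oplus$. The operator norm makes $\mathbf C_\oplus$ a $C^*$-category, and this norm is independent of $\sigma$. A functor $\phi$ induces a functor $\phi_\oplus$ entrywise, which is faithful if $\phi$ is. We write $X\sqcup Y$ for the concatenation of families and $a\oplus b$ for block sums.

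Let $\iota\colon\mathbf C\to A^f(\mathbf C)$ be the universal functor from $\mathbf C$ to a $C^*$-algebra. Following [Joa03] and [BE, Def. 14.3], the spectrum $\mathrm K(\mathbf C)$ is the topological $K$-theory spectrum of $A^f(\mathbf C)$. Its homotopy groups
$$K_n(\mathbf C)=K_n(A^f(\mathbf C))$$
are naturally $2$-periodic. Equivalences can therefore be detected in degrees $0$ and $1$, and from now on $n\in\{0,1\}$.

We use the standard facts that $K_n$ of $C^*$-algebras is homotopy invariant and preserves filtered colimits, and that all diagonal corner inclusions $B\to M_J(B)$ induce the same isomorphism [Bla98], [WY20]. We identify $K_n(M_J(B))$ with $K_n(B)$ in this way.

For a finite family $X$ indexed by $J$, applying $\iota$ entrywise gives a $*$-homomorphism $\lambda_X\colon L(X)\to M_J(A^f(\mathbf C))$. The induced maps
$$\lambda_{X*}\colon K_n(L(X))\to K_n(\mathbf C)$$
are compatible with reindexing, with inclusions of subfamilies, and with functors.

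**Proposition 2.2.**

1. *Every class in $K_n(\mathbf C)$ lies in the image of $\lambda_{X*}$ for some finite family $X$.*
2. *If $\lambda_{X*}(x)=0$, then $x$ maps to zero in $K_n(L(X\sqcup Z))$ for some finite family $Z$.*

*Proof.* We can assume that $\mathbf C$ is not empty. For a finite non-empty set $F$ of objects let $\mathbf C_F$ be the full subcategory on $F$. A functor from $\mathbf C$ to a $C^*$-algebra is the same as a compatible system of functors on the $\mathbf C_F$. Hence $A^f(\mathbf C)=\operatorname{colim}_F A^f(\mathbf C_F)$, and
$$K_n(\mathbf C)=\operatorname{colim}_F K_n(\mathbf C_F).\tag{2.1}$$
Regard $F$ as a family indexed by itself. Placing a morphism $f\colon C\to D$ in position $(D,C)$ defines a functor $\mathbf C_F\to L(F)$, and hence a homomorphism $\alpha\colon A^f(\mathbf C_F)\to L(F)$.

For Assertion 1 fix $O$ in $F$. For every $C$ in $F$ choose a path of unit vectors $\xi_C(t)$ in $\mathbb C^F$ from the basis vector $\delta_C$ to $\delta_O$. Since $\xi_C(t)^*\xi_C(t)=1$, the formula
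$$(f\colon C\to D)\longmapsto\iota(f)\otimes\xi_D(t)\xi_C(t)^*$$
defines a functor $\mathbf C_F\to C([0,1],M_F(A^f(\mathbf C)))$. Its extension to $A^f(\mathbf C_F)$ is a homotopy from $\lambda_F\alpha$ to the canonical map $A^f(\mathbf C_F)\to A^f(\mathbf C)$ followed by a corner inclusion. So $K_n(\mathbf C_F)\to K_n(\mathbf C)$ factors through $\lambda_{F*}$, and (2.1) gives the assertion.

For Assertion 2, by (2.1) there is an $F$ containing the members of $X$ such that $x$ is killed by the first map in
$$L(X)\xrightarrow{\lambda_X}M_J(A^f(\mathbf C_F))\xrightarrow{M_J(\alpha)}M_J(L(F)).$$
The last algebra is $L(X')$ for the family $X'=(C)_{(j,C)\in J\times F}$. The composition is the inclusion that corresponds to the subfamily indexed by the pairs $(j,X_j)$. This subfamily is $X$, so we can take its complement for $Z$. ∎

## 3 Cycles

The main result of this section is Proposition 3.2, which characterizes the equality of classes by a norm inequality.

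A *cycle* in a unital $C^*$-algebra is a projection if $n=0$, and a unitary if $n=1$. For unital $B$ we recall the usual description of $K_n(B)$ [RLL00, Ch. 2, 3 and 8].

- **(K1)** A cycle $a$ in $M_k(B)$ has a class $[a]$. Every element of $K_n(B)$ has the form $[a]-[b]$ for cycles of equal size.
- **(K2)** Cycles $a,b$ of equal size have the same class if and only if, for some cycle $d$, the cycles $a\oplus d$ and $b\oplus d$ are joined by a norm-continuous path of cycles.
- **(K3)** Cycles that are unitarily conjugate, or at distance less than $1$, have the same class.

Let $\mathbf C$ be a unital $C^*$-category. A *cycle on $X$* is a cycle $a$ in $L(X)$. We set
$$\langle a\rangle:=\lambda_{X*}[a]\in K_n(\mathbf C).$$
Explicitly, this is the class of the projection $\lambda_X(a)$ if $n=0$, and of the unitary $1+\lambda_X(a-1_X)$ if $n=1$. The *trivial cycle* $z_X$ is $0$ if $n=0$ and $1_X$ if $n=1$. It satisfies $\langle z_X\rangle=0$.

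**Lemma 3.1.**

1. *We have $\langle a\oplus b\rangle=\langle a\rangle+\langle b\rangle$.*
2. *Every class in $K_n(\mathbf C)$ is $\langle a\rangle-\langle b\rangle$ for two cycles on the same finite family.*
3. *If $a$ is a cycle on $X$ and $v\colon X\to Y$ is unitary, then $\langle vav^*\rangle=\langle a\rangle$.*

*Proof.* Assertion 1 follows from the explicit representatives. They also show that $\langle a\rangle=\lambda_{X*}[a]$ for a cycle $a$ in $M_k(L(X))=L(X\sqcup\dots\sqcup X)$. So Assertion 2 follows from Proposition 2.2.1 and (K1). For Assertion 3, the unitary $\begin{pmatrix}0&v^*\\v&0\end{pmatrix}$ in $L(X\sqcup Y)$ conjugates $a\oplus z_Y$ to $z_X\oplus vav^*$. Now apply (K3) and Assertion 1. ∎

Let $a$ and $b$ be cycles on $X$.

**Proposition 3.2.** *We have $\langle a\rangle=\langle b\rangle$ if and only if there are a cycle $c$ on a finite family $Y$ and a unitary $w$ in $L(X\sqcup Y)$ such that*
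$$\|w(a\oplus c)w^*-b\oplus c\|\le\tfrac12.\tag{3.1}$$

*Proof.* If (3.1) holds, then $\langle a\rangle+\langle c\rangle=\langle b\rangle+\langle c\rangle$ by (K3) and Lemma 3.1.1, and we cancel $\langle c\rangle$.

Conversely, assume $\langle a\rangle=\langle b\rangle$. By Proposition 2.2.2 we have $[a\oplus z_Z]=[b\oplus z_Z]$ in $K_n(L(X\sqcup Z))$ for some $Z$. By (K2) there is then a cycle $d$ on a finite family $V$ such that $a\oplus d$ and $b\oplus d$ are joined by a path of cycles on $X\sqcup V$. Choose points
$$a\oplus d=a_0,\ a_1,\ \dots,\ a_m=b\oplus d\qquad(m\ge 2)$$
on this path with $\|a_j-a_{j+1}\|\le\frac12$. Put $c:=d\oplus a_1\oplus\dots\oplus a_{m-1}$, so that $a\oplus c=a_0\oplus\dots\oplus a_{m-1}$. Let $w$ be the cyclic permutation which moves the last of these $m$ blocks to the front. Then
$$\begin{aligned}
w(a\oplus c)w^*&=a_{m-1}\oplus a_0\oplus\dots\oplus a_{m-2},\\
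b\oplus c&=a_m\oplus a_1\oplus\dots\oplus a_{m-1}.
\end{aligned}$$
Corresponding blocks differ by at most $\frac12$. ∎

## 4 $K$-theory of products

In this section we prove the product theorem.

A unital $C^*$-category is *additive* if every finite family $Y$ has an orthogonal sum. This is an object $C$ with isometries $e_j\colon Y_j\to C$ such that $e_k^*e_j=0$ for $k\ne j$ and $\sum_je_je_j^*=1_C$. These relations say that the row $(e_j)_j$ is a unitary $v\colon Y\to C$ in $\mathbf C_\oplus$.

Let $(\mathbf C_i)_{i\in I}$ be a family of unital $C^*$-categories indexed by a set $I$. The objects of $\mathbf P:=\prod_i\mathbf C_i$ are the families of objects. Its morphisms are the uniformly bounded families of morphisms, with the supremum norm. A finite family $X$ in $\mathbf P$ has components $X^i$ in $\mathbf C_i$. Taking components gives a $*$-isomorphism, and therefore an isometry,
$$L(X)\cong\prod_{i\in I}L(X^i),\tag{4.1}$$
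where the right-hand side is the $C^*$-algebra of bounded families.

**Theorem 4.1.** *If every $\mathbf C_i$ is additive, then the projections induce an equivalence of spectra*
$$\mathrm K\Big(\prod_{i\in I}\mathbf C_i\Big)\to\prod_{i\in I}\mathrm K(\mathbf C_i).$$

*Proof.* Homotopy groups commute with products of spectra. So we must show that $K_n(\mathbf P)\to\prod_iK_n(\mathbf C_i)$ is bijective for $n=0,1$. This map sends $\langle a\rangle$ to $(\langle a^i\rangle)_i$, where the $a^i$ are the components of $a$.

**Surjectivity.** Let $(x_i)_i$ be in the target. By Lemma 3.1.2 we can write $x_i=\langle a^i\rangle-\langle b^i\rangle$. By additivity and Lemma 3.1.3 we can take $a^i$ and $b^i$ to be cycles on a single object $C_i$. Cycles have norm at most $1$, so $a:=(a^i)_i$ and $b:=(b^i)_i$ are cycles on the object $(C_i)_i$ of $\mathbf P$. The class $\langle a\rangle-\langle b\rangle$ is a preimage of $(x_i)_i$.

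**Injectivity.** By Lemma 3.1.2 an element of the kernel is $\langle a\rangle-\langle b\rangle$ for cycles $a,b$ on a finite family $X$ in $\mathbf P$. We have $\langle a^i\rangle=\langle b^i\rangle$ for all $i$. Proposition 3.2 provides cycles $c^i$ on finite families $Y^i$ and unitaries $w^i$ with
$$\|w^i(a^i\oplus c^i)w^{i*}-b^i\oplus c^i\|\le\tfrac12.$$
By additivity there is a unitary $v^i$ from $Y^i$ to a single object. After conjugating by $1_{X^i}\oplus v^i$ we can assume that every $Y^i$ is a single object. Then $Y:=(Y^i)_i$ is an object of $\mathbf P$. By (4.1), the cycle $c:=(c^i)_i$ on $Y$ and the unitary $w:=(w^i)_i$ in $L(X\sqcup Y)$ satisfy (3.1). Proposition 3.2, now applied to $\mathbf P$, gives $\langle a\rangle=\langle b\rangle$. ∎

**Remark 4.2.** Additivity serves only to absorb matrix sizes, which depend on $i$, into single objects. The number $m$ of subdivision points is absorbed along with them. The hypothesis cannot simply be dropped: the image of $K_0(\ell^\infty(\mathbb N))\to\prod_{\mathbb N}\mathbb Z$ consists of the bounded sequences.

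## 5 Morita equivalences and weak Morita equivalences

In this section we deduce both invariance theorems of [BE] from Theorem 5.2. As in [BE], the proof reduces the statement to Morita invariance for $C^*$-algebras, for which we include a direct argument. For the Morita theory of non-unital $C^*$-categories see also [PM23].

Let $\phi\colon\mathbf C\to\mathbf D$ be a functor between possibly non-unital $C^*$-categories.

**Definition 5.1.** We call $\phi$ *generating* if, for all objects $D',D$ of $\mathbf D$, the compositions $D'\to\phi(C)\to D$ with $C$ in $\mathbf C$ span a dense subspace of $\operatorname{Hom}_{\mathbf D}(D',D)$.

**Theorem 5.2.** *If $\phi$ is fully faithful and generating, then $\mathrm K(\phi)$ is an equivalence.*

The following lemma is classical [Pas81], [Exe93]. Our proof uses the well-known relation between $1+xy$ and $1+yx$ from algebraic $K$-theory.

Let $B$ be a $C^*$-algebra, let $p$ be a projection in its multiplier algebra, and set $A:=pBp$.

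**Lemma 5.3.** *If $BpB$ spans a dense subspace of $B$, then $K_n(A)\to K_n(B)$ is an isomorphism.*

*Proof.* The hypothesis passes to the suspension $SB=C_0((0,1),B)$. By Bott periodicity it therefore suffices to treat $n=1$. We represent classes in $K_1(B)$ by invertible matrices $1+b$ with $b$ in $M_k(B)$. For rectangular matrices $x,y$ we have
$$\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1+xy&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-y&1\end{pmatrix}=\begin{pmatrix}1&x\\0&1+yx\end{pmatrix}.\tag{5.1}$$
Hence $1+xy$ is invertible if and only if $1+yx$ is. If $x,y$ have entries in $B$, these two matrices then have the same class in $K_1(B)$. Invertibility does not depend on the ambient $C^*$-algebra, by spectral permanence.

By hypothesis, the products $xy$ with $x\in M_{k,l}(Bp)$, $y\in M_{l,k}(pB)$ and $l$ arbitrary are dense in $M_k(B)$. So every class in $K_1(B)$ is $[1+xy]=[1+yx]$ for such $x,y$. Since $yx$ has entries in $A$, this proves surjectivity.

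Now let $a\in M_k(A)$ be such that $1+a$ is invertible and trivial in $K_1(B)$. After enlarging $k$ there is a path of invertibles $1+b_t$ with $b_t\in M_k(B)$, $b_0=a$ and $b_1=0$. The path $b_t-(1-t)a$ lies in $M_k(SB)$. Approximate it by a product $x_ty_t$ as above, with $SB$ in place of $B$, so closely that $1+(1-t)a+x_ty_t$ is invertible for all $t$. Put
$$x'_t:=\begin{pmatrix}(1-t)a&x_t\end{pmatrix},\qquad y'_t:=\begin{pmatrix}p1_k\\y_t\end{pmatrix}.$$
Then $x'_ty'_t=(1-t)a+x_ty_t$, and $y'_tx'_t$ has entries in $A$. By (5.1) the path $1+y'_tx'_t$ consists of invertibles. Since $x_t$ and $y_t$ vanish at both endpoints, it runs from $(1+a)\oplus1$ to $1$. Hence $[1+a]=0$ in $K_1(A)$. ∎

*Proof of Theorem 5.2.* For an infinite family $X$ let $L(X)$ be the colimit of the algebras associated to its finite subfamilies. Choose $X$ in $\mathbf C$ such that every object occurs infinitely often. Every finite enlargement of a finite subfamily of $X$ can then be realized inside $X$. So Proposition 2.2 says that the maps $\lambda_*$ induce an isomorphism $K_n(L(X))\cong K_n(\mathbf C)$.

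Choose such a family $Y$ in $\mathbf D$ as well, and put $B:=L(\phi(X)\sqcup Y)$. Then $K_n(B)\cong K_n(\mathbf D)$ for the same reason. Let $p$ be the multiplier projection of $B$ onto the subfamily $\phi(X)$. Since $\phi$ is fully faithful, it identifies $L(X)$ with $pBp$, and $K_n(\phi)$ becomes the map $K_n(pBp)\to K_n(B)$. Since $\phi$ is generating, the closed span of $BpB$ contains every matrix with a single non-zero entry, and is therefore $B$. Lemma 5.3 finishes the proof. ∎

We recall the two notions of equivalence.

A *Morita equivalence* [DT14] is a unital functor that becomes a unitary equivalence after additive and idempotent completion. Such a functor $\phi$ is fully faithful, and every object $D$ of $\mathbf D$ admits an isometry in $\mathbf D_\oplus$ to a finite family $(\phi(C_j))_j$.

A *weak Morita equivalence* [BE, Def. 18.3] is a fully faithful functor $\phi$ with the following property. Given finitely many morphisms $f$ with common target $D$ and $\varepsilon>0$, there is an isometry $u$ from a finite orthogonal sum of objects $\phi(C_j)$ to $D$ such that $\|f-uu^*f\|\le\varepsilon$ for each $f$. Here the sum and $u$ are taken in the multiplier category, which contains $\mathbf D$ as an ideal.

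**Corollary 5.4.** *The functor $\mathrm K$ sends Morita equivalences and weak Morita equivalences to equivalences.*

*Proof.* We check that $\phi$ is generating. Let $f\colon D'\to D$ be a morphism.

In the first case the components $v_j\colon D\to\phi(C_j)$ of the isometry give $f=\sum_jv_j^*(v_jf)$.

In the second case choose a contraction $h$ in an approximate unit of $\operatorname{End}_{\mathbf D}(D)$ with $\|f-hf\|\le\varepsilon$. Let $u_j\colon\phi(C_j)\to D$ be the components of $u$. Then $huu^*f=\sum_j(hu_j)(u_j^*f)$ is within $2\varepsilon$ of $f$, and the factors $hu_j$ and $u_j^*f$ belong to $\mathbf D$. ∎

## 6 Reduced crossed products

In this section we define the reduced norm as a supremum of norms of finite matrices, which makes its functoriality immediate. For $C^*$-algebras this is the standard way to see that the reduced norm does not depend on a representation [BO08, Prop. 4.1.5]. For groupoids acting on $C^*$-algebras, reduced crossed product categories were defined through regular representations in [Mit04].

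Let $G$ be a discrete group acting strictly on a possibly non-unital $C^*$-category $\mathbf C$. The algebraic crossed product $\mathbf C\rtimes^{\mathrm{alg}}G$ has the same objects as $\mathbf C$. A morphism $C\to C'$ is a finite formal sum $x=\sum_g(x_g,g)$ with $x_g\colon C\to g^{-1}C'$. Composition and involution are given by
$$(f',g')(f,g)=(g^{-1}(f')f,\,g'g),\qquad(f,g)^*=(g(f^*),\,g^{-1}).$$

**Theorem 6.1.** *There is a functor $-\rtimes_rG$ from $C^*$-categories with $G$-action and equivariant functors to $C^*$-categories with the following properties.*

1. *It receives a natural transformation from $-\rtimes^{\mathrm{alg}}G$ with dense image.*
2. *It preserves faithful functors and fully faithful functors.*
3. *On $C^*$-algebras it is the classical reduced crossed product.*

*Proof.* To $x\colon C\to C'$ we associate the $G\times G$-matrix
$$R(x)_{h,k}:=k(x_{h^{-1}k})\colon kC\to hC'.$$
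It has finitely many non-zero entries in each row and column, and it determines $x$ because $R(x)_{g^{-1},e}=x_g$. The defining relations give
$$\begin{aligned}
R(x'x)_{h,m}&=\sum_kk(x'_{h^{-1}k})\,m(x_{k^{-1}m})=(R(x')R(x))_{h,m},\\
R(x^*)_{k,h}&=k(x_{h^{-1}k}^*)=(R(x)_{h,k})^*.
\end{aligned}$$
For a finite subset $F$ of $G$, the $F\times F$-submatrix $R_F(x)$ is a morphism in $\mathbf C_\oplus$. We define
$$\|x\|_r:=\sup_F\|R_F(x)\|.\tag{6.1}$$

Choose a faithful representation $\sigma$ of $\mathbf C$ and put $H_C:=\bigoplus_{k\in G}\sigma(kC)$. For $x=(f,g)$ the matrix $\sigma(R(x))$ is a shift with weights of norm $\|f\|$, so it defines a bounded operator $H_C\to H_{C'}$. Thus $\rho(x):=\sigma(R(x))$ is a faithful representation of $\mathbf C\rtimes^{\mathrm{alg}}G$.

The norm of an operator between Hilbert sums is the supremum of the norms of its finite block submatrices. Hence $\|\rho(x)\|=\|x\|_r$. So (6.1) is finite, and completing the morphism spaces in this norm gives a $C^*$-category $\mathbf C\rtimes_rG$.

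For an equivariant functor $\phi$ we have
$$R_F\big((\phi\rtimes^{\mathrm{alg}}G)(x)\big)=\phi_\oplus(R_F(x)).$$
By (6.1), the functor $\phi\rtimes^{\mathrm{alg}}G$ is contractive, and it is isometric if $\phi$ is faithful. It therefore extends to the completions, compatibly with composition. If $\phi$ is fully faithful, then $\phi\rtimes^{\mathrm{alg}}G$ is bijective and isometric on morphism spaces, and so is its extension. This proves Assertions 1 and 2.

Finally, let $\mathbf C$ be a $C^*$-algebra. After reindexing the summands by $k\mapsto k^{-1}$ we have
$$(\rho(f,g)\xi)(k)=\sigma\big((k^{-1}g)(f)\big)\,\xi(g^{-1}k).$$
This is the regular representation induced from $\sigma$, which defines the classical reduced crossed product. ∎

**Remark 6.2.** The resulting functor is the one constructed in [BE]. When suitable infinite sums exist, the norm used there is that of the same matrix $R(x)$, viewed as a morphism between these sums. By [BE, Cor. 6.1] this norm is (6.1). The general case is reduced to this one in [BE, Sec. 12] along fully faithful equivariant functors, and these preserve both norms.
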